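\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fc}{F_{\mathrm{clon}}}
\newcommand{\Fe}{F_{\mathrm{est}}}

\begin{document}

\title{Sharp bounds for global fidelity in quantum cloning\\ and state estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
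\maketitle

\begin{abstract}
We compare the best machine turning $N$ copies of an unknown state into $M$ clones with the best protocol that measures its input and then prepares a state. Yang and Chiribella conjectured that, for the fidelity of all the clones taken together, the ratio of the two optimal values tends to one as $M\to\infty$. Firstly, we prove this conjecture for every prior in finite dimension $d$, and extend it to mixed states. For pure states, the largest possible relative gap has exact order $\min\{1,d(N/M)^{1/3}\}$. Secondly, we compute the leading term of both fidelities when the prior is carried by a submanifold. In infinite dimension, we prove the conjecture under a trace class condition and disprove it in general.
\end{abstract}

\section{Introduction}

\subsection{Cloning and estimation}

Let $H$ be a separable Hilbert space, and let $\eta$ be an unknown state on $H$, drawn from a known probability measure $\sigma$, the \emph{prior}. A \emph{machine} from $N$ to $M$ copies is a quantum channel $\cC$ from $H^{\otimes N}$ to $H^{\otimes M}$. Its \emph{global fidelity} at $\eta$ is
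\[ F_{\cC}(\eta)=F\big(\cC(\eta^{\otimes N}),\eta^{\otimes M}\big),\qquad F(\tau,\xi)=\big\|\sqrt\tau\sqrt\xi\big\|_1^2 . \]
An \emph{estimation protocol} is a machine of the form
\[ \cE(\tau)=\sum_y\Tr(E_y\tau)\,\tau_y , \]
where $(E_y)$ is a positive operator valued measure (POVM) with countably many outcomes and the $\tau_y$ are arbitrary states on $H^{\otimes M}$. Since the set of states is separable, protocols with continuous outcomes are uniform limits of these. We write $\Fc$ and $\Fe$ for the supremum of $\int F_{\cC}\,d\sigma$ over all machines and over all estimation protocols respectively, so that $\Fe\le\Fc$.

If only one clone is examined, optimal cloning reduces to estimation as $M\to\infty$. This was observed for the uniform prior in \cite{GM,BEM} and proved in general by Bae and Ac\'in \cite{BA}. Quantitative versions, valid for small groups of clones, are in \cite{CD,Chi}. These results say nothing about the global fidelity, which involves all the clones and usually tends to zero. Yang and Chiribella \cite{YC,CY} conjectured that nevertheless
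\begin{equation}\label{eq:conj}
\lim_{M\to\infty}\frac{\Fe}{\Fc}=1
\end{equation}
for every $N$ and every prior on pure states. They proved this for finite sets of states, for families of coherent states, for phase and multiphase covariant families, and for maximally entangled states of two qubits. Probabilistic cloning of clocks was treated in \cite{Gen}. In their examples, they also observed that the decay rate of the fidelity depends only on the number of parameters \cite{CY}. We know of no earlier result covering a general prior, even for a qubit.

\subsection{Main results}

We settle the conjecture and determine the worst rate of convergence.

\begin{thmintro}
Let $d\ge2$ and $M\ge N\ge1$.
\begin{enumerate}
\item For every prior on the states of rank at most $r$ on $\mathbb C^d$,
\[ \Fe\ge\Big(1-8\,r\,d\,(N/M)^{1/3}\Big)\Fc . \]
\item There is a prior on the pure states of $\mathbb C^d$, depending on $N$ and $M$, such that
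\[ \Fe\le\Big(1-c\min\big\{1,d\,(N/M)^{1/3}\big\}\Big)\Fc , \]
where $c>0$ is an absolute constant.
\item In infinite dimension, \eqref{eq:conj} holds if the pure states $\eta^{\otimes N}$ are all dominated by one trace class operator. Without this assumption, $\Fe/\Fc$ can tend to zero.
\item If $\sigma$ has a continuous density on a closed $n$-dimensional submanifold of $\mathbb P(\mathbb C^d)$, then $\Fc\sim\Fe\sim(2\pi/M)^{n/2}\,\Gamma$ as $M\to\infty$, where $\Gamma>0$ is the value of an explicit estimation problem on $N$ copies.
\end{enumerate}
\end{thmintro}

Thus, for pure states, cloning reduces to estimation uniformly in the prior if and only if $M/(Nd^3)\to\infty$. The precise statements are Theorems \ref{thm:main}, \ref{thm:dominated}, \ref{thm:asymp}, \ref{thm:sharp} and \ref{thm:counter}. The first two hold state by state, so they also apply to the worst-case fidelity.

Our approach to item 4 comes from Le Floch's work \cite{LF} on the mixed states obtained by integrating coherent projectors along a submanifold. For pure priors, $\Fe$ is an optimized sum of norms of such operators, see \eqref{eq:est}, and Laplace's method and principal angles then lead to item 4. For item 1, our argument resembles the strategy of \cite[Section 5.4]{LF} for bounding a small fidelity. One dominates an operator by a more spread-out one, uses the monotonicity of the fidelity, and localizes at a scale coarser than the semiclassical scale $M^{-1/2}$. In our setting the spread-out operator is the output of a channel. The error term is therefore the fidelity of another machine, which makes the estimate relative rather than additive.

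\begin{rmk}
Some other ingredients are borrowed. Measuring part of the output and preparing a conditional state is the mechanism behind de Finetti type results such as \cite{CD,BPH}. Preparing fewer than $M$ copies and cloning them afterwards was proposed in \cite{YC,CY}. We also use Werner's cloner \cite{Wer}, the coherent state measurement \cite{Hay}, and random purifications \cite{TWZ} in the manner of \cite{PSTW,GML}.
\end{rmk}

\subsection{Structure of the article}

Section \ref{sect:prelim} fixes the notation. In Section \ref{sect:protocol}, we attach an estimation protocol to any machine and compare their fidelities. We deduce \eqref{eq:conj} in Section \ref{sect:equiv}, and treat submanifolds in Section \ref{sect:sub}. Section \ref{sect:examples} studies a family of examples on tori, which gives both the sharpness of the rate and the counterexample. Two standard computations are left to the appendices.

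\section{Preliminaries and notation}
\label{sect:prelim}

\subsection{The setting: coherent states}

Scalar products are antilinear in the first variable. For a Hilbert space $V$, let $\Pi_m$ be the projector of $V^{\otimes m}$ onto the symmetric subspace $S^mV$. We write $x^m=x^{\otimes m}$. For a unit vector $x$, the \emph{coherent projector} $P_m^x$ is the projector onto $\mathbb Cx^m$. It depends only on the class of $x$ in $\mathbb P(V)$, which we also denote by $x$. A prior on $\mathbb P(V)$ defines the state
\[ \rho_m(\sigma)=\int P_m^x\,d\sigma(x), \]
which is the state of \cite{LF} when $\sigma$ is a density on a submanifold.

Suppose that $2\le D=\dim V<\infty$. Then the $P_m^x$ span $\mathrm{End}(S^mV)$, and their uniform average is a multiple of the identity. Let $\Pi^x_{m,j}$ be the projector of $S^mV$ onto the tensors having exactly $j$ factors in $x^\perp$. For $z\in V$,
\begin{equation}\label{eq:sector}
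\Tr\Pi^x_{m,j}=\binom{j+D-2}{j},\qquad
\|\Pi^x_{m,j}z^m\|^2=\binom mj|\scal xz|^{2(m-j)}\big(\|z\|^2-|\scal xz|^2\big)^j .
\end{equation}

Now let $\sigma$ be a prior on $\mathbb P(H)$. Splitting the $E_y$ and the $\tau_y$ into rank one operators gives
\begin{equation}\label{eq:est}
\Fe=\sup\sum_y\int|\scal{a_y}{x^N}|^2|\scal{\Phi_y}{x^M}|^2d\sigma(x)
=\sup\sum_y\Big\|\int|\scal{a_y}{x^N}|^2P_M^x\,d\sigma(x)\Big\| ,
\end{equation}
where $\sum_ya_ya_y^*$ is the identity of $S^NH$ and the $\Phi_y\in S^MH$ are unit vectors. Here $H$ may be replaced by any closed subspace carrying $\sigma$.

A completely positive map that does not increase the trace can be completed to a channel by adding a completely positive map. In particular, every contraction $K:S^NH\to S^MH$ gives
\begin{equation}\label{eq:clon}
\Fc\ge\int|\scal{x^M}{Kx^N}|^2d\sigma(x).
\end{equation}

\subsection{Generalities about fidelity}

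We use $F$ for arbitrary positive trace class operators. The following facts are standard, see \cite{Uhl} and \cite[Chapter 3]{Wat}.
\begin{itemize}
\item[(F1)] In each argument, $F$ is homogeneous of degree one and monotone for the operator order.
\item[(F2)] Applying one channel to both arguments does not decrease $F$, and $\sqrt F$ is additive on direct sums. Hence
\[ \sum_z\sqrt{F(\tau_z,\xi_z)}\le\sqrt{F\Big(\sum_z\tau_z,\sum_z\xi_z\Big)}, \]
and in particular $\sqrt F$ is concave.
\item[(F3)] In finite dimension, if $\Psi$ is a purification of $\xi$, then $F(\tau,\xi)$ is the maximum of $\scal\Psi{Y\Psi}$ over the positive operators $Y$ with partial trace $\tau$.
\end{itemize}
If $\cT$ is a completely positive map with Kraus operators $K_l$ and $A$ is a Hilbert--Schmidt operator, we set
\begin{equation}\label{eq:seminorm}
\|A\|_{\cT,\xi}=\sqrt{F(\cT(AA^*),\xi)}=\big\|\sqrt\xi\,(K_1A\ \ K_2A\ \ \cdots)\big\|_1 .
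\end{equation}
The last expression shows that this is a seminorm in $A$.

\subsection{Purifications}
\label{sect:purif}

This subsection is needed only for mixed states. Let $H=\mathbb C^d$, $R=\mathbb C^r$ and $V=H\otimes R$. Every state of rank at most $r$ on $H$ equals $\Tr_RP_1^x$ for some unit vector $x\in V$. We also write $\Tr_R$ for the partial trace over any number of copies of $R$.

\begin{lm}[\cite{TWZ}]\label{lm:purif}
There is a channel $\mathcal P_m$ from $H^{\otimes m}$ to $S^mV$ such that, for all $Y\in\mathrm{End}(S^mV)$,
\[ \mathcal P_m(\Tr_RY)=\int_{U(R)}U^{\otimes m}\,Y\,(U^*)^{\otimes m}\,dU . \]
\end{lm}

A proof is recalled in Appendix \ref{app:purif}. If $\mathcal A$ is a $U(R)$-covariant channel from $S^mV$ to $S^{m'}V$, the lemma shows that the channel $\mathcal A^\flat=\Tr_R\circ\mathcal A\circ\mathcal P_m$ satisfies
\begin{equation}\label{eq:flat}
\mathcal A^\flat(\Tr_RY)=\Tr_R\mathcal A(Y),\qquad Y\in\mathrm{End}(S^mV).
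\end{equation}

\section{The estimation protocol associated with a machine}
\label{sect:protocol}

\subsection{Definition}

Fix a set $X$ of states on $H$ and an integer $1\le k<M$. An \emph{estimator on $k$ copies} consists of a finite POVM $(Q_z)$ on $H^{\otimes k}$ and states $\zeta_z$ on $H^{\otimes N}$, which are our guesses for $\eta^{\otimes N}$. We put $q_\eta(z)=\Tr(Q_z\eta^{\otimes k})$, and we measure the quality of the guess in the operator order.

\begin{dfn}\label{dfn:error}
The estimator has \emph{error at most $\beta$ on $X$} if there is a channel $\cN$ on $H^{\otimes N}$ with the following property. For every $\eta\in X$ and every $z$ with $q_\eta(z)>0$, there are a number $\varepsilon_\eta(z)\ge0$ and Hilbert--Schmidt operators $A,B$ from some Hilbert space to $H^{\otimes N}$ such that
\[ AA^*=\eta^{\otimes N},\qquad BB^*\in\mathbb R_+\zeta_z,\qquad (A-B)(A-B)^*\le\varepsilon_\eta(z)\,\cN(\eta^{\otimes N}), \]
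and moreover $\sum_zq_\eta(z)\varepsilon_\eta(z)\le\beta$.
\end{dfn}

Given a machine $\cC$ from $N$ to $M$ copies, we apply the estimator to $k$ of its outputs. This defines completely positive maps from $N$ to $M-k$ copies,
\[ \cC_z(\tau)=\Tr_{H^{\otimes k}}\big[(Q_z\otimes\mathrm{Id})\,\cC(\tau)\big], \]
whose sum is a channel.

\begin{dfn}\label{dfn:protocol}
The \emph{protocol associated with $\cC$} is $\cE=\sum_z\cE_z$, where
\[ \cE_z(\tau)=\Tr\big(\cC_z(\tau)\big)\,\frac{\cC_z(\zeta_z)}{\Tr\cC_z(\zeta_z)} . \]
If the denominator vanishes, the fraction is replaced by any state.
\end{dfn}

In words, we run the machine, measure $k$ clones and discard the rest. We then prepare the state that the remaining clones would have had if the guess had been the true input. This is an estimation protocol from $N$ to $M-k$ copies, and
\begin{equation}\label{eq:agree}
\cE_z(\zeta_z)=\cC_z(\zeta_z).
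\end{equation}

\subsection{Comparison of the fidelities}

\begin{lm}\label{lm:compare}
If the estimator has error at most $\beta$ on $X$, then the machine $\cC'=\frac12\sum_z(\cC_z+\cE_z)\circ\cN$, from $N$ to $M-k$ copies, satisfies
\[ \sqrt{F_{\cC}(\eta)}\le\sqrt{F_{\cE}(\eta)}+2\sqrt{\beta F_{\cC'}(\eta)},\qquad\eta\in X. \]
\end{lm}

\begin{proof}
Let $\tau=\eta^{\otimes N}$ and $\xi=\eta^{\otimes(M-k)}$. Measuring $k$ copies and recording the outcome is a channel, which sends $\cC(\tau)$ to $\bigoplus_z\cC_z(\tau)$ and $\eta^{\otimes M}$ to $\bigoplus_zq_\eta(z)\xi$. By (F2),
\begin{equation}\label{eq:measure}
\sqrt{F_{\cC}(\eta)}\le\sum_z\sqrt{q_\eta(z)}\sqrt{F(\cC_z(\tau),\xi)} .
\end{equation}
Fix $z$ with $q_\eta(z)>0$, and let $A,B$ be as in Definition \ref{dfn:error}. By \eqref{eq:agree}, we have $\|B\|_{\cC_z,\xi}=\|B\|_{\cE_z,\xi}$. The triangle inequality for the seminorms \eqref{eq:seminorm} therefore gives
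\[ \|A\|_{\cC_z,\xi}\le\|A\|_{\cE_z,\xi}+\|A-B\|_{\cE_z,\xi}+\|A-B\|_{\cC_z,\xi}. \]
We bound the last two terms by (F1) and insert the result in \eqref{eq:measure}:
\[ \sqrt{F_{\cC}(\eta)}\le\sum_z\sqrt{F\big(\cE_z(\tau),q_\eta(z)\xi\big)}
+\sum_z\ \sum_{\cT\in\{\cC_z,\cE_z\}}\sqrt{F\big(\cT(\cN(\tau)),q_\eta(z)\varepsilon_\eta(z)\xi\big)} . \]
By (F1) and (F2), the first sum is at most $\sqrt{F(\cE(\tau),\xi)}$ and the second is at most $\sqrt{F(2\cC'(\tau),2\beta\xi)}$.
\end{proof}

If the $k$ measured clones can be restored at small cost, the lemma can be iterated.

\begin{prop}\label{prop:criterion}
Assume that some estimator on $k$ copies has error at most $\beta$ on $X$. Assume also that there are $0<\lambda\le1$ and a channel $\cW$ from $M-k$ to $M$ copies such that
\begin{equation}\label{eq:restore}
F\big(\cW(\tau),\eta^{\otimes M}\big)\ge\lambda\,F\big(\tau,\eta^{\otimes(M-k)}\big)
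\end{equation}
for all states $\tau$ and all $\eta\in X$. Then, for every machine $\cC$ from $N$ to $M$ copies, there is an estimation protocol $\cE$ from $N$ to $M$ copies such that $F_{\cE}\ge(\lambda-4\sqrt\beta)F_{\cC}$ on $X$.
\end{prop}

\begin{proof}
We may assume that $\lambda>4\sqrt\beta$, so that $\theta=2\sqrt{\beta/\lambda}<1$. Start from $\cC^{(0)}=\cC$. Apply Lemma \ref{lm:compare} to $\cC^{(i)}$, and compose the resulting protocol and machine with $\cW$. This gives an estimation protocol $\cE^{(i)}$ and a machine $\cC^{(i+1)}$, both from $N$ to $M$ copies, such that
\[ \sqrt{F_{\cC^{(i)}}}\le\lambda^{-1/2}\sqrt{F_{\cE^{(i)}}}+\theta\sqrt{F_{\cC^{(i+1)}}}\quad\text{on }X . \]
Fidelities are at most one, so $\sqrt{F_{\cC}}\le\lambda^{-1/2}\sum_{i\ge0}\theta^i\sqrt{F_{\cE^{(i)}}}$. The mixture $\cE=(1-\theta)\sum_i\theta^i\cE^{(i)}$ is an estimation protocol, and concavity gives $\sqrt{F_{\cE}}\ge(\sqrt\lambda-2\sqrt\beta)\sqrt{F_{\cC}}$. Finally, $(\sqrt\lambda-2\sqrt\beta)^2\ge\lambda-4\sqrt\beta$.
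\end{proof}

\section{Asymptotic equivalence of cloning and estimation}
\label{sect:equiv}

\begin{thm}\label{thm:main}
Let $H=\mathbb C^d$ with $d\ge2$, and let $r\ge1$. For every machine $\cC$ from $N$ to $M$ copies, there is an estimation protocol $\cE$ such that
\[ F_{\cE}(\eta)\ge\Big(1-8\,r\,d\,(N/M)^{1/3}\Big)F_{\cC}(\eta) \]
for all states $\eta$ of rank at most $r$.
\end{thm}

We check the two assumptions of Proposition \ref{prop:criterion} in turn, and then choose $k$. Until the end of the proof, $X$ is the set of states of rank at most $r$, $V=H\otimes R$ is as in Section \ref{sect:purif}, and $D=\dim V=rd$.

\subsection{Restoring the measured clones}

The next construction is Werner's cloner \cite{Wer}, with a cutoff that will be useful in infinite dimension.

\begin{lm}\label{lm:werner}
Let $W$ be any separable Hilbert space and $P$ a projector on $W$ of finite rank $\ell\ge1$. There is a channel $\cW$ from $M-k$ to $M$ copies of $W$ such that, for $Y\ge0$ and all unit vectors $x$,
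\[ \scal{x^M}{\cW(Y)x^M}\ge\|Px\|^{2k}\prod_{i=1}^{\ell-1}\frac{M-k+i}{M+i}\ \scal{x^{M-k}}{Yx^{M-k}} . \]
The product is at least $1-\ell k/M$. If $P=\mathrm{Id}$, then $\cW$ restricts to a $U(W)$-covariant channel from $S^{M-k}W$ to $S^MW$.
\end{lm}

\begin{proof}
Consider the completely positive map
\[ \cW_m(Y)=\frac{m+1}{m+\ell}\,\Pi_{m+1}(\Pi_mY\Pi_m\otimes P)\Pi_{m+1}. \]
On $S^mW\otimes W$, the operator $(m+1)\Pi_{m+1}$ is the identity plus the sum of the $m$ transpositions $(i,m+1)$. So if $Y\ge0$ is supported in $S^mW$, and $P^{(i)}$ denotes $P$ acting on the $i$-th factor,
\[ (m+\ell)\Tr\cW_m(Y)=\ell\Tr Y+\sum_{i=1}^m\Tr(YP^{(i)})\le(m+\ell)\Tr Y , \]
with equality if $P=\mathrm{Id}$. Moreover,
\[ \scal{x^{m+1}}{\cW_m(Y)x^{m+1}}=\frac{m+1}{m+\ell}\|Px\|^2\scal{x^m}{Yx^m}. \]
We compose these maps for $M-k\le m<M$ and complete the result to a channel. The product of the fractions is the one in the statement, and it is at least $(1-k/M)^{\ell-1}\ge1-\ell k/M$.
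\end{proof}

\begin{lm}\label{lm:restore}
If $Dk<M$, then \eqref{eq:restore} holds on $X$ for some channel, with $\lambda=1-Dk/M$.
\end{lm}

\begin{proof}
Let $m=M-k$, and let $\cW$ be the covariant channel of Lemma \ref{lm:werner} for $W=V$. A bar will denote the average over permutations of the $m$ copies. We show that the channel $\tau\mapsto\cW^\flat(\bar\tau)$ works.

Let $x\in V$ purify $\eta$. By (F3), there is $Y\ge0$ on $V^{\otimes m}$ with $\Tr_RY=\tau$ and $\scal{x^m}{Yx^m}=F(\tau,\eta^{\otimes m})$. Since $\bar Y$ commutes with $\Pi_m$, the operator $Y'=\Pi_mY\Pi_m=\Pi_m\bar Y\Pi_m$ satisfies $Y'\le\bar Y$. Hence $\Tr_RY'\le\bar\tau$, and \eqref{eq:flat} gives $\cW^\flat(\bar\tau)\ge\Tr_R\cW(Y')$. By (F1) and (F3),
\[ F\big(\cW^\flat(\bar\tau),\eta^{\otimes M}\big)\ge\scal{x^M}{\cW(Y')x^M}\ge\lambda\scal{x^m}{Y'x^m}=\lambda F(\tau,\eta^{\otimes m}).\qedhere \]
\end{proof}

\subsection{The error of the estimator}

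\begin{lm}\label{lm:error}
If $u=D^2N/k<1$, there is an estimator on $k$ copies with error at most $eu/(1-u)$ on $X$.
\end{lm}

\begin{proof}
\emph{The channel.} Let $\Delta(Y)=(1-D^{-1})Y+D^{-1}\Tr(Y)\,\mathrm{Id}$ on $\mathrm{End}(V)$. For a unit vector $x$ we have $\Delta(P_1^x)=P_1^x+D^{-1}(\mathrm{Id}-P_1^x)$, hence
\[ \Pi_N\,\Delta^{\otimes N}(P_N^x)\,\Pi_N=\sum_{j=0}^ND^{-j}\,\Pi^x_{N,j}=:\Theta_x . \]
By \eqref{eq:sector}, $Z=\Tr\Theta_x$ does not depend on $x$, and $Z\le(1-D^{-1})^{-(D-1)}\le e$. Since the $P_N^x$ span $\mathrm{End}(S^NV)$, the map $\mathcal A(Y)=Z^{-1}\Pi_N\Delta^{\otimes N}(Y)\Pi_N$ is a covariant channel on $S^NV$. We take $\cN=\mathcal A^\flat$. By \eqref{eq:flat}, every purification $x\in V$ of $\eta$ satisfies
\begin{equation}\label{eq:noise}
\Tr_R\Theta_x=Z\,\cN(\eta^{\otimes N})\le e\,\cN(\eta^{\otimes N}).
\end{equation}

\emph{The estimator.} By Carath\'eodory's theorem, there are finitely many unit vectors $z\in V$ and weights $w_z>0$ such that $\sum_zw_zP_k^z$ is the identity of $S^kV$. We apply $\mathcal P_k$, measure this POVM, and guess $\zeta_z=\Tr_RP_N^z$. If $x$ purifies $\eta$, then
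\begin{equation}\label{eq:q}
q_\eta(z)=w_z\int_{U(R)}|\scal{Ux}z|^{2k}\,dU .
\end{equation}

\emph{The domination.} For unit vectors $x,z$ with $\scal xz\ne0$, set
\[ t(x,z)=|\scal xz|^{-2}-1,\qquad \delta=x^N-\scal xz^{-N}z^N . \]
Then $\Pi^x_{N,0}\delta=0$, and \eqref{eq:sector} gives $\|\Pi^x_{N,j}\delta\|^2=\binom Nj t(x,z)^j$ for $j\ge1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:domination}
\delta\delta^*\le\scal\delta{\Theta_x^{-1}\delta}\,\Theta_x=\big((1+Dt(x,z))^N-1\big)\Theta_x .
\end{equation}
Given $\eta$ and $z$ with $q_\eta(z)>0$, choose the purification $x$ of $\eta$ that maximizes $|\scal xz|$. This maximum is positive by \eqref{eq:q}. Regard $x^N$ and $\scal xz^{-N}z^N$ as operators $A$ and $B$ from the dual of $R^{\otimes N}$ to $H^{\otimes N}$, so that $(A-B)(A-B)^*=\Tr_R(\delta\delta^*)$. By \eqref{eq:noise} and \eqref{eq:domination}, the operator conditions in Definition \ref{dfn:error} hold with
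\[ \varepsilon_\eta(z)=e\big((1+Dt(x,z))^N-1\big). \]

\emph{The average.} Let $x$ be any unit vector and $1\le j\le N$, so that $j<k$. Summing over the $z$ not orthogonal to $x$, we get from \eqref{eq:sector}
\[ \sum_zw_z|\scal xz|^{2k}t(x,z)^j=\binom kj^{-1}\sum_zw_z\|\Pi^x_{k,j}z^k\|^2=\binom kj^{-1}\binom{j+D-2}j . \]
The purification chosen above minimizes $t(\cdot,z)$. We may therefore replace it by $Ux$ under the integral in \eqref{eq:q}, which gives
\[ \sum_zq_\eta(z)\varepsilon_\eta(z)\le e\sum_{j=1}^N\frac{\binom Nj}{\binom kj}\binom{j+D-2}jD^j
\le e\Big(\big(1-DN/k\big)^{-(D-1)}-1\Big), \]
because $\binom Nj/\binom kj\le(N/k)^j$. We conclude with $(1-DN/k)^{D-1}\ge1-u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\epsilon=D(N/M)^{1/3}$. There is nothing to prove unless $\epsilon<1/8$. Choose
\[ k=\big\lceil2(NM^2)^{1/3}\big\rceil\le3(NM^2)^{1/3}. \]
Then $Dk/M\le3\epsilon<1$ and $D^2N/k\le\epsilon^2/2<1/128$. By Lemmas \ref{lm:restore} and \ref{lm:error}, Proposition \ref{prop:criterion} applies with $\lambda=1-3\epsilon$ and $\beta=1.4\,\epsilon^2$. Since $4\sqrt{1.4}<5$, the theorem follows. \qed

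\subsection{Dominated families in infinite dimension}

\begin{thm}\label{thm:dominated}
Let $H$ be separable, $N\ge1$ and $X\subset\mathbb P(H)$. Assume that some trace class operator $\Lambda$ satisfies $P_N^x\le\Lambda$ for all $x\in X$. Then there is a sequence $\epsilon_M\to0$ such that, for every machine $\cC$ from $N$ to $M$ copies, some estimation protocol $\cE$ satisfies $F_{\cE}\ge(1-\epsilon_M)F_{\cC}$ on $X$.
\end{thm}

\begin{proof}
Let $\ell_i$ be the positive eigenvalues of $\Lambda$, with orthonormal eigenvectors $v_i$. The assumption says that $x^N$ lies in the closed span of the $v_i$ and that $\sum_i|\scal{v_i}{x^N}|^2/\ell_i\le1$. So the $x^N$ form a precompact set, and after taking its closure we may assume that $X$ is compact.

Choose $m_i\ge1$ tending to infinity with $L=\sum_im_i\ell_i<\infty$. Let $\xi=L^{-1}\sum_im_i\ell_iv_iv_i^*$ and $\cN(\tau)=\Tr(\tau)\xi$. For $x,z\in X$, choose representatives with $\scal xz\ge0$ and put $\delta=x^N-z^N$. Then
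\[ \delta\delta^*\le\varepsilon(x,z)\,\xi,\qquad\varepsilon(x,z)=L\sum_i\frac{|\scal{v_i}\delta|^2}{m_i\ell_i}\le4L . \]
The terms with $i>I$ contribute at most $4L/\inf_{i>I}m_i$. Hence $\varepsilon(x,z)\to0$ uniformly as $\|P_1^x-P_1^z\|\to0$.

Given $\gamma>0$, choose a finite rank projector $P$ with $\|P_1^x-PP_1^xP\|\le\gamma$ on $X$. Perform on each of $k$ copies a fixed finite measurement which is informationally complete on $PH$. For large $k$, Chebyshev's inequality shows that the empirical frequencies determine $PP_1^xP$ to within $\gamma$ with probability at least $1-\gamma$, uniformly in $x$. Guess $P_N^z$, where $z\in X$ is such that $P_1^z$ is closest to this estimate. Then $\|P_1^z-P_1^x\|\le4\gamma$ with the same probability. Thus, for every $\beta>0$, some estimator on a number $k$ of copies independent of $M$ has error at most $\beta$ on $X$.

With this $k$ fixed, choose a finite rank projector $P'$ with $\|P'x\|^{2k}\ge1-\beta$ on $X$. For large $M$, Lemma \ref{lm:werner} gives \eqref{eq:restore} with $\lambda=1-2\beta$. Proposition \ref{prop:criterion} concludes, since $\beta$ is arbitrary.
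\end{proof}

\begin{ex}\label{ex:smooth}
Suppose that $x^N=\sum_lc_l(x)u_l$ with $|c_l|\le1$, $u_l\neq0$ and $S=\sum_l\|u_l\|<\infty$. By the Cauchy--Schwarz inequality, we may take $\Lambda=S\sum_lu_lu_l^*/\|u_l\|$. Expanding in Fourier series in finitely many charts, we see that the theorem applies to every smooth map from a closed manifold to $\mathbb P(H)$.
\end{ex}

\begin{rmk}
For pure priors in finite dimension, \eqref{eq:conj} also holds for probabilistic machines. These are trace non-increasing maps, with a prescribed success probability $\Tr\cC(\rho_N(\sigma))$. Indeed, for $x$ in the support of $\sigma$, the vector $x^N$ lies in the range of $\rho_N(\sigma)$. The above proof therefore works with $\xi=\rho_N(\sigma)$. With this choice, all the maps built in Lemma \ref{lm:compare} and Proposition \ref{prop:criterion} have the same success probability as $\cC$.
\end{rmk}

\section{Fidelity for a submanifold with density}
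\label{sect:sub}

Let $H=\mathbb C^d$. We identify $T_x\mathbb P(H)$ with $x^\perp$ and write $\scal uv=g(u,v)+i\omega(u,v)$, so that $|\scal xy|=\cos\dist(x,y)$. Let $\Sigma\subset\mathbb P(H)$ be a closed submanifold of dimension $n\ge1$, with Riemannian volume $\mu_g$. Let $\sigma=h\mu_g$ be a prior with $h$ continuous.

Denote by $\theta_1(x),\dots,\theta_n(x)$ the principal angles between $T_x\Sigma$ and $iT_x\Sigma$. Their cosines are the singular values of the matrix of $\omega$ in an orthonormal basis of $T_x\Sigma$. We set
\[ J(x)=\prod_{l=1}^n\big(1+\cos\theta_l(x)\big)^{-1/2}. \]

\begin{thm}\label{thm:asymp}
For fixed $N$ and $M\to\infty$,
\[ \Fc\sim\Fe\sim\Big(\frac{2\pi}M\Big)^{n/2}\Gamma,\qquad\Gamma=\sup\sum_yh(x_y)J(x_y)\Tr\big(E_yP_N^{x_y}\big)\in(0,\infty), \]
where the supremum is over all POVMs $(E_y)$ on $S^NH$ and all points $x_y\in\Sigma$.
\end{thm}

So $\Gamma$ is the value of the maximum likelihood problem for the density $hJ$. The proof rests on the top eigenvalue of the states of \cite{LF}. For isotropic and coisotropic submanifolds of $\mathbb C^d$, the asymptotic distribution of all the eigenvalues was found by P\'erez-Esteva and Uribe \cite{PU}.

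\begin{prop}\label{prop:norm}
For every continuous function $\chi\ge0$ on $\Sigma$,
\[ \lim_{M\to\infty}\Big(\frac M{2\pi}\Big)^{n/2}\Big\|\int_\Sigma\chi(x)P_M^x\,d\mu_g(x)\Big\|=\max_\Sigma\chi J . \]
\end{prop}

\begin{proof}
Choose unit representatives measurably. Our operator is $BB^*$, where $Bf=\int\sqrt{\chi(x)}f(x)x^Md\mu_g(x)$. It has the same norm as $K=B^*B$, the operator on $L^2(\Sigma)$ with kernel $\sqrt{\chi(x)\chi(y)}\scal xy^M$. Changing representatives conjugates $K$ by a unimodular function. The intrinsic and ambient distances on $\Sigma$ are comparable on each component, and $|\scal xy|^M\le e^{-M\dist(x,y)^2/2}$. Hence, uniformly in $x$,
\begin{equation}\label{eq:moment}
\int_\Sigma\dist(x,y)^2|\scal xy|^Md\mu_g(y)=O(M^{-n/2-1}).
\end{equation}

We localize at the scale $\varrho=M^{-2/5}$ by the IMS formula \cite[Chapter 3]{CFKS}. Take real functions $\psi_a$ with $\sum_a\psi_a^2=1$, with Lipschitz constants $O(\varrho^{-1})$, supported in balls of radius $\varrho$ with bounded overlap. The kernel of $K-\sum_a\psi_aK\psi_a$ is that of $K$ multiplied by $\frac12\sum_a(\psi_a(x)-\psi_a(y))^2$. By \eqref{eq:moment} and Schur's test, its norm is $O(M^{-n/2-1/5})$. Let $K_{x_0}$ be the compression of $K$ to the ball of $\Sigma$ with centre $x_0$ and radius $\varrho$. We have shown that
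\[ \|K\|=\sup_{x_0\in\Sigma}\|K_{x_0}\|+o(M^{-n/2}). \]

In normal coordinates $u\in T_{x_0}\Sigma$, use the representative $x(u)$ with $\scal{x_0}{x(u)}>0$. It is the normalization of a vector $x_0+u+O(\|u\|^2)$ in $x_0+x_0^\perp$. For $\|u\|,\|v\|\le\varrho$,
\[ \log\scal{x(u)}{x(v)}=-\tfrac12\|u-v\|^2+i\omega(u,v)+O(\varrho^3), \]
and $M\varrho^3\to0$. Let $G_{x_0}$ be the operator on $L^2(T_{x_0}\Sigma)$ with kernel $\exp(-\frac12\|u-v\|^2+i\omega(u,v))$. Rescaling by $\sqrt M$ and using Schur's test again, we find that $M^{n/2}\|K_{x_0}\|$ equals $\chi(x_0)$ times the norm of the compression of $G_{x_0}$ to the ball of radius $M^{1/10}$, up to an error $o(1)$ which is uniform in $x_0$. The norm of this compression increases to $\|G_{x_0}\|$. By Appendix \ref{app:gauss}, $\|G_{x_0}\|=(2\pi)^{n/2}J(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
For $a\in S^NH$, let
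\[ \varphi_M(a)=\Big(\frac M{2\pi}\Big)^{n/2}\Big\|\int|\scal a{x^N}|^2P_M^x\,d\sigma(x)\Big\| . \]
By Proposition \ref{prop:norm}, $\varphi_M(a)$ tends to $\varphi(a)=\max_\Sigma hJ|\scal a{x^N}|^2$. The same proposition gives $\|\rho_M(\sigma)\|=O(M^{-n/2})$, so the $\varphi_M$ are uniformly Lipschitz on the unit sphere. Hence $|\varphi_M(a)-\varphi(a)|\le o(1)\|a\|^2$ uniformly in $a$. In \eqref{eq:est} we have $\sum_y\|a_y\|^2=\dim S^NH$, and therefore
\[ (M/2\pi)^{n/2}\Fe\longrightarrow\sup\sum_y\varphi(a_y)=\Gamma . \]
This number lies between $\max hJ$ and $\dim S^NH\cdot\max hJ$. Theorem \ref{thm:main} gives the statement for $\Fc$.
\end{proof}

\begin{ex}
For the uniform prior on $\Sigma=\mathbb P(H)$, we have $n=2d-2$, $h=(d-1)!\,\pi^{1-d}$, $J=2^{1-d}$ and $\Gamma=hJ\dim S^NH$. Thus $\Fc\sim(d-1)!\,M^{1-d}\dim S^NH$, in agreement with Werner's exact value $\dim S^NH/\dim S^MH$.
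\end{ex}

\section{A family of examples on tori}
\label{sect:examples}

\subsection{Phase covariant priors}

Let $(p_j)$ be a probability vector, $(e_j)$ an orthonormal family, and $\sigma$ the law of
\[ x=\sum_j\sqrt{p_j}\,e^{i\phi_j}e_j , \]
where the phases are independent and uniform. In the occupation number basis,
\[ x^m=\sum_\nu\sqrt{\pi_m(\nu)}\,e^{i\nu\cdot\phi}|\nu\rangle , \]
where $\pi_m$ is the multinomial distribution with parameters $m$ and $(p_j)$. Let $\pi_*=\max\pi_M$, and let $1_j$ denote the $j$-th unit multi-index. By \eqref{eq:est}, $\sqrt{\Fe/\pi_*}$ is the supremum of the norm in $\ell^2_y(L^2_\phi)$ of
\begin{equation}\label{eq:torus}
\sum_\alpha a_{y,\alpha}\sqrt{\pi_N(\alpha)}\,e^{i\alpha\cdot\phi}G_y(\phi),\qquad
G_y=\sum_\nu\Phi_{y,\nu}\sqrt{\pi_M(\nu)/\pi_*}\;e^{i\nu\cdot\phi}.
\end{equation}
The coefficients satisfy $\sum_y|a_{y,\alpha}|^2=1$ for each $\alpha$, and $\sum_\nu|\Phi_{y,\nu}|^2=1$ for each $y$. In particular, $\|G_y\|\le1$.

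\subsection{Sharpness of the rate}

\begin{thm}\label{thm:sharp}
There is $c>0$ such that, for all $d\ge2$ and $M\ge N\ge1$, some prior on $\mathbb P(\mathbb C^d)$ satisfies
\[ \Fe\le\big(1-c\min\{1,d(N/M)^{1/3}\}\big)\Fc . \]
\end{thm}

\begin{proof}
Let $\mu=\lfloor\frac1{21}(M/N)^{1/3}\rfloor$. If $\mu=0$, take the uniform prior on $\mathbb P(\mathbb C^2)$. Lemma \ref{lm:werner} gives $\Fc\ge(N+1)/(M+1)$. Since $\rho_{N+M}(\sigma)=\Pi_{N+M}/(N+M+1)$, Equation \eqref{eq:est} gives $\Fe\le(N+1)/(N+M+1)$. The relative gap is at least $N/(N+M+1)$, which is bounded below because $M<21^3N$.

\emph{Choice of the prior.} Assume now that $\mu\ge1$, and set
\[ n=\min\{d-1,\mu\},\qquad\mu_0=M-n(\mu-1)\in[M/2,M],\qquad s=\sqrt{N\mu/\mu_0}. \]
Then $ns\le\mu s\le1/64$ and $s\ge\frac17(N/M)^{1/3}$. We use the vectors $e_0,\dots,e_n$, with $p_j/p_0=\mu/\mu_0$ for $1\le j\le n$. We fix the global phase by $\phi_0=0$ and omit the coordinate $0$ from multi-indices. We have
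\begin{equation}\label{eq:piN}
\pi_N(\alpha)\le p_0^Ns^{2|\alpha|},\quad\text{with equality if }|\alpha|\le1,
\end{equation}
while $\pi_M(\nu)$ is proportional to
\[ \frac{\mu_0^{M-|\nu|}}{(M-|\nu|)!}\prod_{j=1}^n\frac{\mu^{\nu_j}}{\nu_j!}. \]
The sequence $\mu^l/l!$ is maximal at $l=\mu-1$ and $l=\mu$, and is elsewhere at most $\mu/(\mu+1)$ times its maximum. The same holds for $\mu_0$. Hence $\pi_M$ equals $\pi_*$ at $\nu_*=(\mu-1,\dots,\mu-1)$ and at each $\nu_*+1_j$. Moreover, if $b(\nu)\le\mu$ is the number of $j$ with $\nu_j\notin\{\mu-1,\mu\}$, then
\begin{equation}\label{eq:piM}
\frac{\pi_M(\nu)}{\pi_*}\le\Big(1-\frac1{\mu+1}\Big)^{b(\nu)}\le1-\frac{b(\nu)}{2\mu+2}.
\end{equation}

\emph{Cloning.} Let $K$ send $|\alpha\rangle$ to $|\nu_*+\alpha\rangle$ if $|\alpha|\le1$, and to zero otherwise. By \eqref{eq:clon} and \eqref{eq:piN},
\[ \sqrt{\Fc}\ge\sqrt{p_0^N\pi_*}\;(1+ns). \]

\emph{Estimation.} Let $T_\alpha$ be the term of index $\alpha$ in \eqref{eq:torus}, divided by $p_0^{N/2}$. Then $\|T_\alpha\|\le s^{|\alpha|}$, so $\sum_{|\alpha|\ge2}\|T_\alpha\|\le2(ns)^2$. Put
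\[ b_{y,j}=\sum_{\nu:\ \nu_j\notin\{\mu-1,\mu\}}|\Phi_{y,\nu}|^2,\qquad b_j=\sum_y|a_{y,0}|^2b_{y,j}. \]
By \eqref{eq:piM}, $\|T_0\|^2\le1-\sum_jb_j/(2\mu+2)$. Next,
\[ |\scal{G_y}{e^{i\phi_j}G_y}|\le\sum_\nu|\Phi_{y,\nu}|\,|\Phi_{y,\nu+1_j}|\le\tfrac12+2\sqrt{b_{y,j}} . \]
Indeed, the terms with $\nu_j=\mu-1$ contribute at most $1/2$. Those with $\nu_j=\mu$ contribute at most $\sqrt{b_{y,j}}$, and so do the remaining ones. The Cauchy--Schwarz inequality in $y$ now gives $|\scal{T_0}{T_{1_j}}|\le s(\frac12+2\sqrt{b_j})$. Consequently,
\[ \Big\|T_0+\sum_jT_{1_j}\Big\|^2\le1+\sum_{j=1}^n\Big(s+4s\sqrt{b_j}-\frac{b_j}{2\mu+2}\Big)+(ns)^2\le1+\tfrac54ns+(ns)^2, \]
because $4s\sqrt b-b/(2\mu+2)\le8(\mu+1)s^2\le s/4$ for all $b\ge0$. It follows that
\[ \sqrt{\Fe}\le\sqrt{p_0^N\pi_*}\;\big(1+\tfrac58ns+\tfrac52(ns)^2\big)\le\sqrt{p_0^N\pi_*}\;\big(1+\tfrac34ns\big). \]

Thus $\Fe/\Fc\le1-ns/5$. Since $\mu\ge\frac1{42}(M/N)^{1/3}$ and $d-1\ge d/2$, the number $ns$ is at least a constant times $\min\{1,d(N/M)^{1/3}\}$.
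\end{proof}

\subsection{A counterexample in infinite dimension}

By Example \ref{ex:smooth}, \eqref{eq:conj} holds for a phase covariant prior as soon as $\sum_j\sqrt{p_j}<\infty$. This condition cannot be dropped, although the support of the prior is always compact.

\begin{thm}\label{thm:counter}
Let $N=1$, and let $p_j$ be proportional to $1/(j\log^2j)$ for $j\ge2$. Then $\Fe/\Fc=O(\log^{-2}M)$.
\end{thm}

\begin{proof}
Let $T=\{j:p_j<1/(8M)\}$, let $S$ be its complement, and write $\nu(T)=\sum_{j\in T}\nu_j$. The set $S$ is an initial interval of length of order $M/\log^2M$. Hence
\begin{equation}\label{eq:sums}
\sum_{j\in S}\sqrt{p_j}=O\Big(\frac{\sqrt M}{\log^2M}\Big),\qquad\sum_{j\in T}p_j\asymp\frac1{\log M}.
\end{equation}
For large $M$, we have $|S|\le M$ and $\sum_{j\in S}p_j\ge1/2$. So for every $\nu$ with $|\nu|=M$, some $j\in S$ satisfies $p_j/(\nu_j+1)\ge1/(4M)$. Moving one unit of $\nu$ from $l\in T$ to this $j$ multiplies $\pi_M(\nu)$ by $\nu_lp_j/(p_l(\nu_j+1))\ge2$. By induction,
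\begin{equation}\label{eq:tail}
\pi_M(\nu)\le2^{-\nu(T)}\pi_* .
\end{equation}

\emph{Cloning.} Let $\nu$ be a maximizer of $\pi_M$, so that $\nu(T)=0$. Choose $j$ with $\nu_j\ge Mp_j$. For $l\in T$,
\[ \pi_M(\nu-1_j+1_l)=\pi_*\,p_l\nu_j/p_j\ge\pi_*Mp_l . \]
Applying \eqref{eq:clon} to the isometry $e_l\mapsto|\nu-1_j+1_l\rangle$, we obtain
\[ \sqrt{\Fc/\pi_*}\ge\sqrt M\sum_{l\in T}p_l . \]

\emph{Estimation.} The sum in \eqref{eq:torus} now runs over $\alpha=1_j$. The terms with $j\in S$ have total norm at most $\sum_{j\in S}\sqrt{p_j}$. For the others, fix $y$. The Fourier coefficient of index $\kappa$ of $\sum_{j\in T}a_{y,1_j}\sqrt{p_j}e^{i\phi_j}G_y$ is a sum over the pairs $(j,\nu)$ with $j\in T$ and $\kappa=\nu+1_j$. There are at most $\kappa(T)=\nu(T)+1$ such pairs. By Parseval's identity, the Cauchy--Schwarz inequality and \eqref{eq:tail},
\[ \Big\|\sum_{j\in T}a_{y,1_j}\sqrt{p_j}\,e^{i\phi_j}G_y\Big\|^2
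\le\sum_{j\in T}p_j|a_{y,1_j}|^2\sum_\nu\frac{\nu(T)+1}{2^{\nu(T)}}|\Phi_{y,\nu}|^2
\le\sum_{j\in T}p_j|a_{y,1_j}|^2 . \]
The sum over $y$ of the right-hand side is at most one. Hence $\sqrt{\Fe/\pi_*}\le1+\sum_{j\in S}\sqrt{p_j}$, and \eqref{eq:sums} concludes.
\end{proof}

Theorem \ref{thm:sharp} shows that the dependence on $d$, $N$ and $M$ in Theorem \ref{thm:main} is optimal. We do not know whether the factor $r$ is needed for mixed states.

\appendix

\section{Random purifications}
\label{app:purif}

\begin{proof}[Proof of Lemma \ref{lm:purif}]
Schur--Weyl duality gives $H^{\otimes m}=\bigoplus_\kappa H_\kappa\otimes[\kappa]$ and $R^{\otimes m}=\bigoplus_\kappa R_\kappa\otimes[\kappa]$, where $[\kappa]$ runs over the irreducible representations of the symmetric group. The invariant vectors of $[\kappa]\otimes[\kappa]$ form a line spanned by a maximally entangled vector, so $S^mV\simeq\bigoplus_\kappa H_\kappa\otimes R_\kappa$. Given $Y$, let $Y_\kappa$ be the partial trace over $R_\kappa$ of its diagonal block of index $\kappa$. Then
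\[ \Tr_RY=\bigoplus_\kappa Y_\kappa\otimes\frac{\mathrm{Id}}{\dim[\kappa]},\qquad
\int U^{\otimes m}Y(U^*)^{\otimes m}dU=\bigoplus_\kappa Y_\kappa\otimes\frac{\mathrm{Id}}{\dim R_\kappa}. \]
The channel $\mathcal P_m$ measures $\kappa$, discards $[\kappa]$ and appends the maximally mixed state of $R_\kappa$. If $R_\kappa=0$, it outputs a fixed state.
\end{proof}

\section{A Gaussian computation}
\label{app:gauss}

We compute the norm of the operator $G_{x_0}$ from Proposition \ref{prop:norm}. In a suitable orthonormal basis, $\omega$ is a direct sum of a zero form and of forms $\kappa(u_1v_2-u_2v_1)$ with $\kappa>0$. Each such $\kappa$ accounts for two of the numbers $\cos\theta_l$, and $G_{x_0}$ is the corresponding tensor product. A null direction contributes the convolution by $e^{-t^2/2}$, whose norm is $\sqrt{2\pi}$.

In a plane, conjugation by $e^{i\kappa u_1u_2}$ changes the phase of the kernel into $\kappa(u_1+v_1)(v_2-u_2)$. We take the Fourier transform in the second variable and, for each frequency, translate the first variable. Every fibre then becomes the operator on $L^2(\mathbb R)$ with kernel
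\[ L(t,s)=\sqrt{2\pi}\,\exp\big(-\tfrac12(t-s)^2-\tfrac12\kappa^2(t+s)^2\big). \]
Since $(t-s)^2+\kappa^2(t+s)^2+2\kappa s^2=\big((1+\kappa)s-(1-\kappa)t\big)^2+2\kappa t^2$, we have
\[ \int_{\mathbb R}L(t,s)\,e^{-\kappa s^2}ds=\frac{2\pi}{1+\kappa}\,e^{-\kappa t^2}. \]
The kernel is positive and symmetric, and this eigenfunction is positive and square integrable. By Schur's test, the norm is $2\pi/(1+\kappa)$. Multiplying the contributions gives $\|G_{x_0}\|=(2\pi)^{n/2}J(x_0)$.

\end{document}
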